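# Period polynomials of automorphic L-functions and their derivatives all with unimodular zeros

Claude

*Autonomous unpublished manuscript*

**Contents.** 1 Introduction · 2 Entire functions · 3 Shift operators and strings of zeros · 4 Zeros of period polynomials · A Estimation of the coefficients

**Abstract.** Locating the zeros of period polynomials is a much studied problem on special values of $L$-functions. El-Guindy and Raji (2014) and Jin, Ma, Ono and Soundararajan (2016) showed that these zeros lie on a circle for newforms with trivial character. Diamantis and Rolen (2017) conjectured that the same is true when the $L$-function is replaced by its derivative of any order. In this paper, we first use products of shift operators to obtain a sharp criterion for such polynomials to have only simple zeros on the unit circle. We then prove the conjecture on the full period polynomial for all cuspidal eigenforms, and extend it to every level and character. We next obtain the same conclusion for all cuspidal automorphic $L$-functions of $\mathrm{GL}(d)$, for their non-tempered shifted products, and for almost all cusp forms of level one that are not eigenforms. All results are unconditional, and no machine computation is used.

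## 1 Introduction

Let $f(\tau)=\sum_{\ell\ge1}a(\ell)e^{2\pi i\ell\tau}$ be a cusp form of weight $k\ge4$, level $N$ and arbitrary character. Its $L$-function is $L(f,s)=\sum a(\ell)\ell^{-s}$, and
$$\Lambda(f,s)=\Big(\frac{\sqrt N}{2\pi}\Big)^{s}\Gamma(s)L(f,s)$$
extends to an entire function of order one. If $f$ is a newform, or if $N=1$ and the $a(\ell)$ are real, then
$$\Lambda(f,s)=\epsilon\,\overline{\Lambda(f,k-\bar s)},\qquad |\epsilon|=1. \tag{1}$$
For $m\ge0$, put
$$P_{f,m}(z)=\sum_{j=0}^{k-2}\binom{k-2}{j}\Lambda^{(m)}(f,k-1-j)\,z^j .$$
The case $m=0$ is the classical period polynomial, since
$$\int_0^{i\infty}f(\tau)(\tau-z)^{k-2}\,d\tau=i^{k-1}N^{-(k-1)/2}P_{f,0}(i\sqrt N z).$$
By (1), the zeros of $P_{f,m}$ are symmetric about the unit circle. The statement that they all lie on it is known as the *Riemann hypothesis for period polynomials*.

Following the work of Conrey, Farmer and Imamoglu [4] on odd parts, this statement was proved for $m=0$ by El-Guindy and Raji [9] in level one. Jin, Ma, Ono and Soundararajan [14] proved it for all newforms with trivial character. Liu, Park and Song [16] allowed any character, at the cost of a finite set of possible exceptions. There are analogues for Hilbert eigenforms of full level [2], for motives of large conductor [17], and for symmetric powers when the weight or level is large [8]. These proofs rest on estimates that work for large parameters. Small cases are checked by computer or left out.

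The polynomials with $m\ge1$ arise from Eichler cohomology, and Diamantis and Rolen [6, 7] proposed the following. Their polynomial is $i^{3-k}P_{f,m}(iz)$ in our notation.

**Conjecture 1.1** (Diamantis–Rolen). *For every Hecke eigenform $f$ on $\mathrm{SL}_2(\mathbb Z)$ and every $m\ge0$, all zeros of $P_{f,m}$ lie on the unit circle.*

They gave numerical evidence for cusp forms, and proved a related statement for odd parts attached to Eisenstein series. Partial results for cusp forms are due to Im and Kim [11]. As pointed out in [6], one cannot check finitely many cases for each of infinitely many $m$. A proof that treats all cases at once was therefore asked for there, even for $m=0$.

Our main contribution is such a proof, in much greater generality. For an entire function $F$, we study
$$P_{n,m}(z)=\sum_{j=0}^{n}\binom nj F^{(m)}\Big(\frac n2-j\Big)z^j . \tag{2}$$
Theorem 3.3 gives a condition on the zeros of $F$ under which all zeros of $P_{n,m}$ are simple and unimodular, and interlace with those of $P_{n,m+1}$. It has the following consequences.

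- Conjecture 1.1 holds for all cusp forms, and more generally for all newforms of weight $k\ge4$ (Theorem 4.1).
- The same holds for automorphic $L$-functions of any degree over any number field (Theorem 4.2).
- No Euler product is needed. It is enough that $L(f,s)$ has no zeros to the right of some line $\Re s=\sigma$ with $\sigma<(k+\sqrt{k-2})/2$. This covers almost all cusp forms of level one (Theorem 4.3 and Corollary 4.4).

We also obtain zeta polynomials in the sense of Manin [18] for all these functions. For newforms, we prove that the zeros are equidistributed with an error bounded independently of $k$, $N$ and $m$. Diamantis and Rolen also allow Eisenstein series, and they make a second assertion about the odd part of $P_{f,m}$. We treat neither of these.

The method comes from map enumeration. Bai and Chen [1] wrote the genus distribution polynomial of certain two-face maps as a product of first-order shift operators, with unimodular coefficients, applied to a simpler polynomial. The zeros of that polynomial lie on a vertical line, apart from a string of consecutive integers. They showed that each operator removes one zero from the string and creates new zeros only on a line. This extends a lemma of Postnikov and Stanley [23] that was used in [25].

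We carry this argument over to entire functions having infinitely many strings, whose centers need not lie on a line. For the latter point we combine it with the inequality of Pólya [22] and de Bruijn [3] for shifts of entire functions. That inequality was applied to sums of two shifts of an $L$-function by Lagarias [15]. A winding number argument then transfers the information from the variable $s$ to the variable $z$.

Section 2 collects the facts on entire functions that we need. In Section 3, we prove the general criterion and show that it is sharp. Section 4 contains the applications, and a coefficient estimate is deferred to the appendix.

## 2 Entire functions

For an entire function $F$, let $F^*(s)=\overline{F(-\bar s)}$. We call $F$ *symmetric* if $F^*=\varepsilon F$ for a constant $\varepsilon$ with $|\varepsilon|=1$. In that case $|F(-\bar s)|=|F(s)|$, and $\rho\mapsto-\bar\rho$ permutes the zeros of $F$. Zeros are always counted with multiplicity.

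For $\delta\ge0$, let $\mathcal F(\delta)$ be the set of symmetric entire functions of order less than $2$ that have infinitely many zeros, all lying in the strip $|\Re s|\le\delta$. The three lemmas below are classical in substance. We prove them in the form that we use.

**Lemma 2.1.** *Let $H$ be an entire function of order less than $2$ whose zeros $\rho$ lie in a vertical strip. There is a real number $b$ such that, for real $c$ and wherever the denominators do not vanish,*
$$\Re\frac{H'}{H}(s)=b+\sum_\rho\Re\frac1{s-\rho}, \tag{3}$$
$$\Big|\frac{H(s-c)}{H(s+c)}\Big|=e^{-2bc}\prod_\rho\Big|\frac{s-c-\rho}{s+c-\rho}\Big|. \tag{4}$$
*If $H$ is symmetric, then $b=0$.*

*Proof.* By Hadamard's theorem,
$$H(s)=Cs^{q}e^{Bs}\prod_{\rho\ne0}(1-s/\rho)e^{s/\rho},\qquad \sum_{\rho\neq0}|\rho|^{-2}<\infty .$$
As $\Re\rho$ is bounded, $\sum_{\rho\ne0}\Re(1/\rho)$ converges absolutely. Both formulas follow, with absolute convergence, on putting $b=\Re B+\sum_{\rho\ne0}\Re(1/\rho)$.

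If $H$ is symmetric, take $s=0$ and $c$ large in (4). The left side is $1$, and the factors belonging to $\rho$ and $-\bar\rho$ are reciprocal. Hence $b=0$. ∎

**Lemma 2.2.** *Let $F$ be symmetric and of order less than $2$, with all its zeros in $|\Re s|\le\delta$. Then $F\in\mathcal F(\delta)$ if and only if $|F(x)|$ grows faster than every power of $x$ as $x\to+\infty$. In that case $\Re(F'/F)$ is positive for $\Re s>\delta$ and negative for $\Re s<-\delta$, and $F'\in\mathcal F(\delta)$.*

*Proof.* For real $x>\delta$, eq. (3) gives
$$\frac{d}{dx}\log|F(x)|=\sum_\rho\Re\frac1{x-\rho}.$$
Each term is positive and asymptotic to $1/x$. The sum is therefore $O(1/x)$ if there are finitely many zeros. Otherwise it eventually exceeds $M/x$, for every $M$. This proves the first claim.

The signs of $\Re(F'/F)$ are read off from (3), and they show that $F'$ has no zeros outside the strip. The function $F'$ is symmetric because $(F')^*=-(F^*)'$, and it has the same order as $F$. Finally $|F'(x)|\ge|F(x)|/x$ for large $x$, so $F'\in\mathcal F(\delta)$ by the first claim. ∎

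**Lemma 2.3** (Pólya [22], de Bruijn [3]). *Let $F\in\mathcal F(\delta)$ and $c>0$. Then*
$$|F(s-c)|<|F(s+c)|\qquad\text{if }\ \Re s>\sqrt{\max(\delta^2-c^2,0)} .$$
*Moreover, $|F(x-c)|\le(1-c/x)|F(x+c)|$ for all large real $x$.*

*Proof.* For such $s$ we have $\Re s+c>\delta$, so $F(s+c)\ne0$. Multiplying the factors of $\rho$ and $-\bar\rho$ in (4) gives
$$\Big|\frac{F(s-c)}{F(s+c)}\Big|^2=\prod_{\rho=\alpha+i\gamma}\phi_\rho(s),\qquad \phi_\rho(s)=\frac{|(s-i\gamma-c)^2-\alpha^2|}{|(s-i\gamma+c)^2-\alpha^2|}.$$
Write $s-i\gamma=x+iy$. Then
$$|(x+iy+c)^2-\alpha^2|^2-|(x+iy-c)^2-\alpha^2|^2=8cx\,(x^2+y^2+c^2-\alpha^2)>0,$$
so every $\phi_\rho(s)$ is less than $1$. For the second claim, keep a single factor and use $\phi_\rho(x)^{1/2}=1-2c/x+O(x^{-2})$. ∎

## 3 Shift operators and strings of zeros

For $z\in\mathbb C$, define
$$(T_zF)(s)=F\big(s+\tfrac12\big)+zF\big(s-\tfrac12\big).$$
These operators commute with each other and with differentiation. By the binomial theorem, the polynomial (2) is
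$$P_{n,m}(z)=(T_z^{\,n}F^{(m)})(0).$$

For an entire function $L$ and an integer $r\ge1$, let
$$L^{[r]}(s)=\prod_{j=1}^rL\Big(s+\frac{r+1}2-j\Big),\qquad L^{[0]}=1 .$$
Thus $L^{[1]}=L$, and each zero of $L$ is the center of a horizontal string of $r$ zeros of $L^{[r]}$. The two half-shifts of $L^{[r]}$ share all factors but one:
$$L^{[r]}\big(s\pm\tfrac12\big)=L^{[r-1]}(s)\,L\big(s\pm\tfrac r2\big). \tag{5}$$

For real $\nu\ge0$, let $\mathcal C(\nu)$ be the set of products $L_1^{[r_1]}\cdots L_t^{[r_t]}$ with $t\ge1$, where
$$r_i\ge1,\qquad L_i\in\mathcal F(\delta_i),\qquad r_i-1+4\delta_i^2\le\nu\qquad(1\le i\le t).$$
These products are symmetric. In particular $\mathcal F(\delta)\subset\mathcal C(4\delta^2)$. The number $\nu$ will measure how many shift operators are needed to bring all zeros onto the imaginary axis.

**Lemma 3.1.** *Let $L_i\in\mathcal F(\delta_i)$ and $c_i>0$ for $1\le i\le t$, and let $|z|=1$. Then*
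$$H(s)=\prod_iL_i(s+c_i)+z\prod_iL_i(s-c_i)$$
*belongs to $\mathcal F(\delta)$, where $\delta^2=\max(0,\delta_1^2-c_1^2,\dots,\delta_t^2-c_t^2)$.*

*Proof.* Write $H=A+zB$ for the two products. There is a unimodular $\varepsilon$ with $A^*=\varepsilon B$ and $B^*=\varepsilon A$. Hence $H^*=\varepsilon\bar zH$, so $H$ is symmetric. Its order is less than $2$.

By Lemma 2.3, $|B(s)|<|A(s)|$ for $\Re s>\delta$. So $H$ has no zeros there, and by symmetry it has none in $\Re s<-\delta$. The same lemma gives $|H(x)|\ge c_1|A(x)|/x$ for large real $x$. Now Lemma 2.2 shows that $H\in\mathcal F(\delta)$. ∎

The next lemma is our counterpart of the string-shortening step of [1].

**Lemma 3.2.** *If $F\in\mathcal C(\nu)$ and $|z|=1$, then $T_zF\in\mathcal C(\max(\nu-1,0))$.*

*Proof.* Let $F=\prod_i L_i^{[r_i]}$ as in the definition. By (5),
$$T_zF=H\prod_{i:\,r_i\ge2}L_i^{[r_i-1]},\qquad H(s)=\prod_iL_i\big(s+\tfrac{r_i}2\big)+z\prod_iL_i\big(s-\tfrac{r_i}2\big).$$
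Each remaining factor $L_i^{[r_i-1]}$ satisfies $(r_i-1)-1+4\delta_i^2\le\nu-1$. By Lemma 3.1, the new factor $H=H^{[1]}$ lies in $\mathcal F(\delta)$ with
$$4\delta^2=\max\big(0,\max_i(4\delta_i^2-r_i^2)\big)\le\max(0,\nu-1).\qquad\blacksquare$$

We can now prove the general criterion.

**Theorem 3.3.** *Let $F\in\mathcal C(\nu)$, and let $n>\nu$ be an integer. Then, for every $m\ge0$, the polynomial $P_{n,m}$ has degree $n$, and its zeros are simple and lie on the unit circle. Moreover, each of the $n$ open arcs between consecutive zeros of $P_{n,m}$ contains exactly one zero of $P_{n,m+1}$.*

*Proof.* Let $z_1,\dots,z_{n-1}$ be unimodular. By Lemma 3.2,
$$T_{z_1}\cdots T_{z_{n-1}}F\in\mathcal C(\nu'),\qquad \nu'=\max(\nu-n+1,0)<1 .$$
Since $\nu'<1$, all strings in this product have length one. It therefore lies in $\mathcal F(\delta)$ with $\delta=\sqrt{\nu'}/2<1/2$. By Lemma 2.2, so does its $m$-th derivative
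$$G=T_{z_1}\cdots T_{z_{n-1}}F^{(m)}.$$
Lemmas 2.2 and 2.3 now give
$$|G(s-\tfrac12)|<|G(s+\tfrac12)|\qquad(\Re s>0), \tag{6}$$
$$G(\pm\tfrac12)\ne0,\qquad \Re\frac{G'}G(\tfrac12)>0>\Re\frac{G'}G(-\tfrac12). \tag{7}$$

*Location of the zeros.* Fix a real $s>0$, and consider the polynomial
$$\Psi_s(z_1,\dots,z_n)=(T_{z_1}\cdots T_{z_n}F^{(m)})(s),$$
which is invariant under permutations of the $z_i$. When $z_1,\dots,z_{n-1}$ are unimodular, it equals $G(s+\frac12)+z_nG(s-\frac12)$. By (6), $\Psi_s$ does not vanish on the torus $|z_1|=\dots=|z_n|=1$, and its winding number about $0$ along each coordinate circle is zero.

The diagonal circle is homotopic in the torus to the concatenation of the $n$ coordinate circles. So $z\mapsto\Psi_s(z,\dots,z)$ also has winding number zero along $|z|=1$. By the argument principle, it has no zeros in $|z|\le1$. Letting $s\to0$ and applying Hurwitz's theorem, we find that $P_{n,m}$ is either identically zero or has no zeros in $|z|<1$.

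For $|z|=1$, take $z_1=\dots=z_{n-1}=z$ in the definition of $G$. Then (7) gives
$$P_{n,m}'(z)=n\,G(-\tfrac12)\ne0 . \tag{8}$$
Thus $P_{n,m}$ is not identically zero, and its zeros on the unit circle are simple.

Let $c_0,\dots,c_n$ be the coefficients of $P_{n,m}$, and let $F^*=\varepsilon F$. Since $(F^{(m)})^*=(-1)^m\varepsilon F^{(m)}$, we have
$$\overline{c_{n-j}}=(-1)^m\varepsilon\,c_j. \tag{9}$$
Hence $|c_n|=|c_0|=|P_{n,m}(0)|\ne0$, and the zeros are invariant under $z\mapsto1/\bar z$. As there are none inside the unit circle, all $n$ of them lie on it.

*Interlacing.* Choose $\kappa$ with $\kappa^2=\varepsilon$. By (9),
$$p_m(\theta)=i^m\kappa\,e^{-in\theta/2}P_{n,m}(e^{i\theta}) \tag{10}$$
is real for real $\theta$. Let $p_m(\theta_0)=0$, put $z_0=e^{i\theta_0}$, and let $G=T_{z_0}^{\,n-1}F^{(m)}$. Then
$$G(\tfrac12)=-z_0G(-\tfrac12),\qquad P_{n,m+1}(z_0)=G'(\tfrac12)+z_0G'(-\tfrac12).$$
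Together with (8), this yields
$$\frac{p_{m+1}(\theta_0)}{p_m'(\theta_0)}=\frac{P_{n,m+1}(z_0)}{z_0P_{n,m}'(z_0)}=-\frac1n\Big(\frac{G'}G(\tfrac12)-\frac{G'}G(-\tfrac12)\Big).$$
This real number is negative by (7). The derivative $p_m'$ has opposite signs at consecutive zeros of $p_m$, and hence so does $p_{m+1}$. Each of the $n$ arcs therefore contains a zero of $P_{n,m+1}$. It contains exactly one because the degree is $n$. ∎

As an illustration, take $F(s)=\xi(\frac12+s)$ with $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. This function lies in $\mathcal F(\frac12)\subset\mathcal C(1)$, and
$$P_{3,0}(z)=\tfrac16(1+z)\big(\pi z^2+(9-\pi)z+\pi\big),$$
$$P_{5,0}(z)=\tfrac{3\zeta(3)}{2\pi}(1+z^5)+\tfrac{5\pi}6(z+z^4)+5(z^2+z^3).$$
For the first polynomial, the assertion that the zeros are simple and unimodular is equivalent to $\pi>3$.

Both terms in the quantity $r-1+4\delta^2$ are needed.

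**Proposition 3.4** (Sharpness). *(i) If $n<4\delta^2<n^2$, there is an $F\in\mathcal F(\delta)$ such that $P_{n,0}$ has a zero in the interval $(0,1)$.*

*(ii) For every $r\ge1$, there is an $L\in\mathcal F(\frac12)$ such that $F=L^{[r]}\in\mathcal C(r)$ satisfies $P_{r,0}(0)=0$.*

*Proof.* For (i), take $F(s)=(s^2-\delta^2)\cosh(\eta s)$ with $\eta>0$. The polynomial $P_{n,0}$ is real. As $\eta\to0$,
$$P_{n,0}(0)\to n^2/4-\delta^2>0,\qquad P_{n,0}(1)\to2^n(n/4-\delta^2)<0 .$$
For (ii), take $L(s)=(s^2-\frac14)\cosh s$. Then $P_{r,0}(0)=F(r/2)$ contains the factor $L(\frac12)=0$. ∎

## 4 Zeros of period polynomials

We begin with Conjecture 1.1 for cusp forms.

**Theorem 4.1.** *Let $f$ be a newform of weight $k\ge4$, of any level and character, and let $m\ge0$. Then $P_{f,m}$ has $k-2$ simple zeros, all on the unit circle, and they strictly interlace with the zeros of $P_{f,m+1}$.*

*Proof.* The function $F(s)=\Lambda(f,\frac k2+s)$ has order one, and it is symmetric by (1). By Deligne's bound [5], the Euler product of $L(f,s)$ converges absolutely for $\Re s>(k+1)/2$. So $F$ has no zeros in $\Re s>\frac12$, and by symmetry none in $\Re s<-\frac12$.

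By Stirling's formula, $|F(x)|$ grows faster than every power of $x$. Thus $F\in\mathcal F(\frac12)\subset\mathcal C(1)$. Apply Theorem 3.3 with $n=k-2\ge2$, for which $P_{n,m}=P_{f,m}$. ∎

For $m=0$, this also removes the possible exceptions of weight $k\ge4$ in [16].

Next, let $\pi$ be a unitary cuspidal automorphic representation of $\mathrm{GL}(d)$ over a number field, other than a nontrivial power of the norm character. Let $\Lambda(s,\pi)$ be its completed $L$-function, including the conductor and the archimedean factors. If $\pi$ is trivial, we include a further factor $s(s-1)$. We use the following known facts ([10, 13]; see also [12, Chapter 5]):

- $\Lambda(s,\pi)$ is entire of order one;
- $\Lambda(s,\pi)=W\,\overline{\Lambda(1-\bar s,\pi)}$ with $|W|=1$;
- $\Lambda(s,\pi)\ne0$ for $\Re s>1$.

As above, Stirling's formula then gives $\Lambda(\frac12+s,\pi)\in\mathcal F(\frac12)$.

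**Theorem 4.2.** *Let $\pi_1,\dots,\pi_t$ be such representations, let $r_1,\dots,r_t\ge1$, and put*
$$\Lambda(s)=\prod_{i=1}^t\prod_{j=1}^{r_i}\Lambda\Big(s+\frac{r_i+1}2-j,\ \pi_i\Big).$$
*For every $n>\max_ir_i$ and every $m\ge0$, the polynomial*
$$\sum_{j=0}^n\binom nj\Lambda^{(m)}\Big(\frac{n+1}2-j\Big)z^j$$
*has $n$ simple zeros, all on the unit circle. The zeros for consecutive values of $m$ strictly interlace.*

*Proof.* The function $\Lambda(\frac12+s)$ belongs to $\mathcal C(\max_ir_i)$, so Theorem 3.3 applies. ∎

With $t=r_1=1$, the theorem covers every cuspidal $\pi$ as above and every $n\ge2$. Two cases are of particular interest.

- For a Hilbert newform of parallel weight $k\ge4$ and $n=k-2$, it gives the unimodularity result of [2] in every level and for all derivatives.
- By Newton and Thorne [20], it applies to all symmetric powers of non-CM newforms of weight at least two. No lower bound on the weight or level of the kind in [8] is needed.

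The polynomials of [17] are weighted according to Hodge numbers and differ from ours in general.

The products with $r_i>1$ have the shape of the $L$-functions of the residual spectrum of $\mathrm{GL}(d)$ [19]. They have zeros far from the critical line. If one used only the width of the strip containing these zeros, the condition would be $n>\max_i r_i^2$. Shortening the strings lowers it to $n>\max_i r_i$.

Theorem 3.3 allows a strip whose width grows like $\sqrt k$. This is enough to dispense with the Euler product.

**Theorem 4.3.** *Let $f\ne0$ be a cusp form of weight $k\ge4$ satisfying (1), and let*
$$\frac k2\le\sigma<\frac{k+\sqrt{k-2}}2 .$$
*If $L(f,s)\ne0$ for $\Re s>\sigma$, then the conclusions of Theorem 4.1 hold for $f$ and all $m\ge0$. This is the case if the first nonzero coefficient $a(\ell_0)$ satisfies*
$$\sum_{\ell>\ell_0}|a(\ell)|\,(\ell_0/\ell)^{\sigma}\le|a(\ell_0)| . \tag{11}$$

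*Proof.* As in Theorem 4.1, $\Lambda(f,\frac k2+s)\in\mathcal F(\delta)$, now with $\delta=\sigma-\frac k2$. Since $4\delta^2<k-2$, Theorem 3.3 applies with $n=k-2$. Under (11), the first term of the Dirichlet series strictly dominates the sum of the others when $\Re s>\sigma$. ∎

**Corollary 4.4.** *Let $g_1,\dots,g_D$ be the normalized cuspidal eigenforms of weight $k$ and level one, and let $f=\sum x_ig_i$ with real $x_i$.*

*(i) If the $x_i$ are nonnegative and not all zero, then the conclusions of Theorem 4.1 hold for $f$ and all $m$.*

*(ii) If the $x_i$ are independent standard Gaussian variables, then these conclusions hold for all $m$ simultaneously with probability $1-O(\sqrt k\,2^{-\sqrt k/2})$.*

*Proof.* Put
$$\eta_k=\zeta\Big(\frac{1+\sqrt{k-2}}2\Big)^2-1 .$$
We have $a(1)=\sum x_i$. Deligne's bound gives $|a(\ell)|\le d(\ell)\ell^{(k-1)/2}\sum|x_i|$, where $d(\ell)$ is the number of divisors of $\ell$. Hence (11) holds, for $\sigma$ close enough to $(k+\sqrt{k-2})/2$, as soon as
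$$\eta_k\sum|x_i|<\Big|\sum x_i\Big| . \tag{12}$$

For (i), if $k\ge18$, then $\eta_k\le\zeta(5/2)^2-1<1$, so (12) holds. If $k<18$, then $D\le1$ and Theorem 4.1 applies.

For (ii), we may assume $D\ge3$. If (12) fails, then by the Cauchy–Schwarz inequality $Y=\sum x_i/(\sqrt D\,\|x\|_2)$ satisfies $|Y|\le\eta_k$. The variable $Y$ is distributed as one coordinate of a uniform point on the unit sphere of $\mathbb R^D$, so its density is at most $\sqrt{D/2\pi}$. The probability of failure is thus at most $\eta_k\sqrt D$. It remains to note that $D\le k/12$ and $\eta_k=O(2^{-\sqrt k/2})$. ∎

Some condition on $f$ is necessary. If $D\ge2$, there is a nonzero real combination $f$ with $\Lambda(f,k-1)=0$, and then $P_{f,0}(0)=0$.

Manin [18] asked for polynomials built from $L$-values that have a functional equation and satisfy the Riemann hypothesis. Ono, Rolen and Sprung [21] constructed them for newforms of even weight and trivial character. We follow their construction, which rests on the following result.

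**Theorem 4.5** (Rodriguez-Villegas [24], Stanley [25]). *If $\sum_{j=0}^nc_jz^j$ has degree $n$ and all its zeros lie on the unit circle, then every zero of $\sum_jc_j\binom{x+n-1-j}{n}$ has real part $\frac12$.*

**Corollary 4.6** (Zeta polynomials). *Let $P$ be any of the polynomials in Theorems 4.1–4.3, and let $n$ be its degree. Define the polynomial $Z$ by*
$$\frac{P(z)}{(1-z)^{n+1}}=\sum_{\ell\ge0}Z(-\ell)z^\ell .$$
*Then all zeros of $Z(s)$ lie on $\Re s=\frac12$. In particular, $\overline{Z(1-\bar s)}$ is a constant multiple of $Z(s)$.*

*Proof.* If $P=\sum c_jz^j$, then $Z(s)=\sum_jc_j\binom{n-j-s}{n}$. Apply Theorem 4.5 with $x=1-s$. ∎

For $m=0$ and trivial character, the zeros of $P_{f,m}$ are known to become equidistributed [14]. The next result is uniform in all parameters.

**Proposition 4.7** (Equidistribution). *There is an absolute constant $C$ with the following property. For every newform $f$ of weight $k\ge4$, every $m\ge0$ and every arc of the unit circle of length $\lambda$, the number of zeros of $P_{f,m}$ on the arc differs from $(k-2)\lambda/2\pi$ by at most $C$.*

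*Proof.* Let $n=k-2$ and $h=\lfloor n/2\rfloor$. Let $c_j$ now denote the coefficients of $i^m\kappa P_{f,m}$, with $\kappa$ as in (10), so that $c_{n-j}=\overline{c_j}$. We show in the appendix that
$$|c_j|\le\frac{300^j}{j!}|c_0|\quad(0\le j<h),\qquad |c_h|\le3|c_{h-1}| . \tag{13}$$
Let $A(z)=\sum_{j\le h}c_jz^j$, with the last term halved when $n$ is even. Then
$$p_m(\theta)=2\Re\big(e^{-in\theta/2}A(e^{i\theta})\big).$$
Put $B=A/c_0$ and $U(z)=\frac12\big(B(z)+\overline{B(1/\bar z)}\big)$.

By (13), the functions $U$ are uniformly bounded on $\frac12\le|z|\le2$. Each has constant Laurent coefficient $1$, so no sequence of them tends to zero. By the theorems of Montel and Hurwitz, $U$ has at most $C_0$ zeros on the unit circle, where $C_0$ is an absolute constant.

At the points $\theta_l=(2\arg c_0+2\pi l)/n$ we have
$$p_m(\theta_l)=2(-1)^l|c_0|\,U(e^{i\theta_l}).$$
So $p_m$ has a zero in $(\theta_l,\theta_{l+1})$ unless $U(e^{i\theta})$ vanishes somewhere on $[\theta_l,\theta_{l+1}]$. This excludes at most $2C_0$ values of $l$ modulo $n$. An arc of length $\lambda$ therefore contains at least $n\lambda/2\pi-2C_0-2$ zeros. Applying this to the complementary arc gives the upper bound, since there are $n$ zeros in total. ∎

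Our method does not reach the Eisenstein series. Their completed $L$-functions are multiples of $(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-k+1)$. These have poles, and their nonreal zeros lie at distance about $k/2$ from the central line without forming strings. We leave this case of Conjecture 1.1 as a problem.

**Problem 4.8.** Decide whether all zeros of $P_{f,m}$ lie on the unit circle, for every $m\ge0$, when $f$ is an Eisenstein series of level one.

## Appendix A Estimation of the coefficients

We prove (13). The uniformity in $m$ comes from the fact that a lower bound for the growth of $F$ passes to $F'$ without loss.

**Lemma A.1.** *Let $F\in\mathcal F(\delta)$, $\sigma>\delta$ and $R>0$. If $|F(s+1)|\ge R|F(s)|$ for $\Re s\ge\sigma$, then $|F'(s+1)|\ge R|F'(s)|$ for $\Re s\ge\sigma$.*

*Proof.* By Lemma 2.2, both $|F|$ and $|F'|$ increase strictly along horizontal lines in $\Re s>\delta$. They decrease strictly along horizontal lines in $\Re s<-\delta$.

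Suppose that the claim fails at $s_0$. Then $z=-F'(s_0+1)/F'(s_0)$ satisfies $1<|z|<R$, and the function
$$H(s)=F(s+1)+zF(s)$$
has $H'(s_0)=0$. It has no zeros in $\Re s\ge\sigma$ because $|z|<R$. It has none in $\Re s<-\delta-1$ because $|z|>1$. So Lemma 2.1 applies to $H$.

For large real $x$,
$$|H(x)|\ge(R-|z|)\,|F(x)|,\qquad |H(-x)|\le(1+|z|)\,|F(x)| . \tag{14}$$
On the other hand, eq. (4) with $s=0$ and $c=x$ gives
$$\log\Big|\frac{H(-x)}{H(x)}\Big|=-2bx+\sum_\rho\log\Big|\frac{x+\rho}{x-\rho}\Big| .$$
Since $\Re\rho$ is bounded, the sum is $O\big(x\sum_\rho(x^2+|\rho|^2)^{-1}\big)=o(x)$. The left side is bounded above by (14), so $b\ge0$.

At $s=s_0$, the left side of (3) is zero, while every term of the sum is positive. Hence $b=0$ and $H$ has no zeros. By (3), $|H|$ is then constant on the real axis. This contradicts the first inequality in (14). ∎

Now let $F(s)=\Lambda(f,\frac k2+s)$ for a newform $f$. For $\Re s\ge\frac k2+1$, the Euler product and Deligne's bound give
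$$\zeta(3/2)^{-2}\le|L(f,s)|\le\zeta(3/2)^2 .$$
Since $2\pi\zeta(3/2)^4<300$, it follows that for real $x\ge1$,
$$|F(s+1)|\ge\frac{k/2+x}{300}\,|F(s)|\qquad(\Re s\ge x).$$
By Lemma A.1, the same inequality holds for every $F^{(m)}$.

Take $x=\frac n2-j-1$, so that $\frac k2+x=n-j$. If $j+1<h$, then $x\ge1$, and
$$|c_{j+1}|=\frac{n-j}{j+1}\,\Big|\frac{F^{(m)}(x)}{F^{(m)}(x+1)}\Big|\,|c_j|\le\frac{300}{j+1}\,|c_j| .$$
If $j+1=h$, then $x\ge0$. Lemma 2.3 gives $|F^{(m)}(x)|<|F^{(m)}(x+1)|$, and $(n-j)/(j+1)\le3$. This proves (13).
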